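\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The circle flow on convex polygons]{Cubic differentials and
transcendence of the circle flow on convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumas and Wolf identified polynomial cubic differentials of degree $d$
with convex projective polygons having $d+3$ sides. Rotating the
differential gives a circle flow on polygons. They conjectured that its
orbits on pentagons are the level sets of the product of the corner
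invariants, and asked whether orbits satisfy algebraic equations in higher
degree. We show that the conjecture fails for every orbit other than the
fixed point. In every degree, no nontrivial orbit lies on an algebraic
curve, and almost every orbit is Zariski dense. These results follow from a
lower bound for the dimension of the Zariski closure of an arbitrary orbit
in terms of the periods of the differential.
\end{abstract}

\maketitle

\section{Introduction}

Labourie \cite{La} and Loftin \cite{Lo} used affine spheres to show that a
convex projective structure on a closed surface of genus at least two
amounts to a complex structure together with a holomorphic cubic
differential. In \cite{DW}, Dumas and Wolf found the counterpart of this
correspondence for the complex plane. Our aim is to settle a conjecture
from the last section of their paper, and the two questions that accompany
it.

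We begin with their result. Let $\mathcal{MC}_d$ be the space of cubic
differentials $p(z)\,dz^3$, where $p$ is a polynomial of degree $d$, modulo
automorphisms of $\C$. Let $\mathcal{MP}_n$ be the space of oriented convex
$n$-gons in $\R P^2$, modulo projective transformations. Each such
differential is the Pick differential of a complete hyperbolic affine
sphere, and the sphere is asymptotic to the cone over a convex polygon with
$n=d+3$ sides. The resulting map
$$\alpha\,:\,\mathcal{MC}_d\,\longrightarrow\,\mathcal{MP}_{d+3}$$
is a homeomorphism. We assume that $d\geq 2$, so that both spaces have real
dimension $2d-2>0$.

Multiplication of $p$ by complex numbers of modulus one defines, through
$\alpha$, the \emph{circle flow} on polygons. If all the zeros of $p$
coincide, the orbit is a single point, the regular polygon. We call the
other orbits \emph{nontrivial}. On the basis of numerical experiments,
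Dumas and Wolf conjectured that each orbit in $\mathcal{MP}_5$ is a level
set of the product of the corner invariants, a nonconstant rational
function familiar from the theory of the pentagram map
\cite[Conjecture 9.4]{DW}. For $d>2$ they asked whether any nontrivial
orbit is a real algebraic curve and, more generally, whether the orbits lie
in real algebraic subvarieties of positive codimension.

Let $\Lambda(p)\subset\C$ be the $\Q$-vector space spanned by the integrals
$$\int p(z)^{1/3}\,dz$$
over paths joining zeros of $p$, for all branches of the cube root. We
prove that, for every $p$, \emph{the Zariski closure of the orbit of $p$
has dimension at least $\dim_\Q\Lambda(p)$}. This number is at least $2$
for a nontrivial orbit. Hence the first question has a negative answer in
all degrees, and the conjecture fails on each nontrivial orbit of
pentagons. For almost all $p$ the number is $2d-2$, so the second question
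has a negative answer as well: almost every orbit is Zariski dense. Some
nontrivial orbits do lie in proper subvarieties, because of a symmetry. We
do not classify the orbits with this property.

The proof replaces the angle of rotation by a complex parameter. The
structure equations of the affine sphere belong to the family of flat
connections of a Higgs bundle in Hitchin's section \cite{H}. The edges of
the polygon are its subdominant solutions, in the sense of Sibuya
\cite{Si}. The idea that invariants of such a family grow like exponentials
of periods comes from Gaiotto, Moore and Neitzke \cite{GMN}. For polynomial
cubic differentials, Neitzke \cite{N} gave conjectural integral equations
that predict such growth, and these were tested numerically in \cite{DN}.
Loftin, Tamburelli and Wolf \cite{LTW} proved related asymptotics, using a
local model at each zero, when a cubic differential on a closed surface is
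multiplied by a large positive number. We assume none of the conjectural
formulas. We estimate only the determinants attached to three trajectories
that leave the same zero. This can be done for every polynomial, and these
determinants turn out to detect all the periods.

The estimate is proved in Section 2. In Section 3 we deduce the results
above, and we give explicit Zariski dense orbits, such as that of
$z^d-z-1$ when $d\geq5$ is prime to $3$.

\section{Higgs bundles for convex polygons}

Fix a polynomial $p$ of degree $d\geq 2$. After a linear change of $z$ we
may take it to be monic. Put $n:=d+3$ and $\omega:=e^{2\pi i/3}$. The flat
metric $|p|^{2/3}|dz|^2$ is complete, with cone angle $2\pi(k+3)/3$ at a
zero of order $k$. It is therefore CAT(0), and its geodesics minimize
length. A \emph{flat coordinate} is a local function $w$ with
$dw^3=p\,dz^3$.

We first describe the geodesics near infinity. On the universal cover of
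the exterior of a large disc, use the coordinate $\zeta=\log z$. Take the
branch of $p^{1/3}$ asymptotic to $e^{d\zeta/3}$, and fix a primitive $w_0$
of $p^{1/3}dz$. On horizontal strips we have
$$\log w_0\,=\,n\zeta/3+\log(3/n)+o(1)\qquad(\Re\zeta\to\infty),$$
so $\log w_0$ is injective far out in each strip. Hence for each
$\varphi\in\R$ there is a domain $H_\varphi$ on which
$|\Im\log w_0+\varphi|<\pi/2$, and which $w_0$ maps bijectively onto a
half plane $\Re(e^{i\varphi}w_0)>\mathrm{const}$.

For $\theta\in\R$, a \emph{$\theta$-trajectory} is a curve $\gamma$ with
$e^{3i\theta}p(\gamma)(\gamma')^3=1$. It is a geodesic of unit speed. We
call it a \emph{$\theta$-ray} if it is defined for all $t>0$; its initial
point may be a zero of $p$. Along a lift of the tail of a $\theta$-ray, the
derivative of $e^{n\zeta/3}$ has a nonzero limit. It follows that
$-n\Im\zeta/3$ tends to a number $\varphi\in\theta+\frac{2\pi}3\Z$, and
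that the lift ends in $H_\varphi$, with
$(w_0\circ\gamma)'=e^{-i\varphi}$. Exactly one lift has
$\varphi=\theta+2\pi j/3$ with $0\leq j<n$. We call $j$ the \emph{class} of
the ray. Along this lift, the flat coordinate $w_j:=\omega^jw_0$ has
derivative $e^{-i\theta}$.

Write the Blaschke metric of the complete affine sphere as $2e^u|dz|^2$,
where
\begin{equation}\label{eq:wang}
u_{z\bar z}\,=\,e^u-|p|^2e^{-2u}.
\end{equation}
For $\lambda\in\C^*$, consider the following system for a complex valued
function $f$ on $\C$:
\begin{equation}\label{eq:system}
\begin{aligned}
f_{z\bar z}&=e^uf,\\
f_{zz}&=u_zf_z-\lambda^3p\,e^{-u}f_{\bar z},\\
f_{\bar z\bar z}&=u_{\bar z}f_{\bar z}-\lambda^{-3}\bar p\,e^{-u}f_z.
\end{aligned}
\end{equation}
Its integrability condition is \eqref{eq:wang}. The space $S(\lambda)$ of
solutions depends only on $\lambda^3$, and we identify it with $\C^3$ by
taking $1$-jets at the origin.

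When $\lambda=e^{i\theta}$, a basis of real solutions parametrizes an
affine sphere in $\R^3$. In the normalization of \cite{DW} its Pick
differential is $-2e^{3i\theta}p\,dz^3$; the constant factor has no effect
on our statements. Let $P_\theta$ be its polygon. The orbit to be studied
is $\{P_\theta:\theta\in\R\}$. We use two results from
\cite[Sections 5 and 6]{DW}.
\begin{enumerate}
\item[(A)] Put $U:=u-\frac13\log|p|^2$, and let $r$ be the flat distance to
the zeros of $p$. There are $C,c>0$ such that $|U|+|U_w|\leq Ce^{-cr}$ for
$r\geq1$, in any flat coordinate $w$.
\item[(B)] The projectivized affine sphere converges along every
$\theta$-ray. The limits along the rays of one class fill the interior of
an edge of $P_\theta$, and the $n$ classes give the $n$ edges in cyclic
order.
\end{enumerate}

To a solution $f$ we attach the vector
$$Y\,=\,(y_0,y_1,y_2)\,:=\,
\big(f,\,-\lambda^{-1}f_z,\,-\lambda e^{-u}f_{\bar z}\big),$$
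which is a section of $\mathcal O\oplus K\oplus K^{-1}$, where $K$ is the
canonical bundle. Then \eqref{eq:system} becomes
\begin{equation}\label{eq:first}
\begin{aligned}
\partial_zY&=-\lambda\,(y_1,\;p\,y_2,\;y_0)+u_z\,(0,\;y_1,\;-y_2),\\
\partial_{\bar z}Y&=-\lambda^{-1}
(e^uy_2,\;e^uy_0,\;\bar p\,e^{-2u}y_1).
\end{aligned}
\end{equation}
Thus $Y$ is parallel for $\nabla+\lambda\Phi+\lambda^{-1}\Phi^*$. Here
$\Phi(Y)=(y_1,py_2,y_0)\,dz$ is the Higgs field, and $\nabla$ is the Chern
connection of the harmonic metric $\diag(1,e^{-u},e^u)$. The equations have
the same form in every holomorphic coordinate; in a flat coordinate $p$
becomes $1$ and $u$ becomes $U$. Since \eqref{eq:first} is trace free, the
determinant
$$W(f_1,f_2,f_3)\,:=\,\det(Y_1,Y_2,Y_3)$$
of three solutions is constant. It does not depend on the coordinate.

In a flat coordinate $w$, put
$$V\,:=\,\exp(\lambda w+\lambda^{-1}\bar w)\,Y .$$
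Let $\Sigma(y_0,y_1,y_2):=(y_1,y_2,y_0)$ and $\one:=(1,1,1)$. On a line
with $dw/dt=e^{-i\varphi}$, and with $\mu:=\lambda e^{-i\varphi}$, we get
\begin{equation}\label{eq:ode}
V'\,=\,(N+E(t))\,V,
\end{equation}
where
\begin{align*}
N&=\mu(I-\Sigma)+\mu^{-1}(I-\Sigma^{-1}),\\
E&=e^{-i\varphi}U_w\diag(0,1,-1)
-\mu^{-1}\diag(e^U-1,\,e^U-1,\,e^{-2U}-1)\,\Sigma^{-1}.
\end{align*}
The matrix $N$ is normal and annihilates $\one$. Its other two eigenvalues
have real parts
\begin{equation}\label{eq:gap}
(|\mu|+|\mu|^{-1})\big(\cos(\arg\mu)-\cos(\arg\mu\pm2\pi/3)\big),
\end{equation}
and these are positive when $|\arg\mu|<\pi/3$.

\begin{lemma}\label{lem:entire}
There is an entire map $s\mapsto\Psi(s)\in S(e^s)=\C^3$ with the following
property. If $|\Im s-\varphi|<\pi/4$, then the vector $V$ of $\Psi(s)$,
formed with $\lambda=e^s$ and $w=w_0$, tends to $\one$ along every half
line in $H_\varphi$ with $dw_0/dt=e^{-i\varphi}$.
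\end{lemma}

\begin{proof}
Fix $\varphi$ and one such half line. By (A), $E$ is integrable on it. By
\eqref{eq:gap}, $\|e^{-tN}\|\leq1$ for $t\geq0$. So the solutions of
\eqref{eq:ode} that tend to $\one$ are the bounded solutions of
$$V(t)\,=\,\one-\int_t^\infty e^{-(\tau-t)N}E(\tau)V(\tau)\,d\tau .$$
Iteration shows that there is exactly one. It is holomorphic in $s$ on the
strip $|\Im s-\varphi|<\pi/4$, and
\begin{equation}\label{eq:volterra}
|V(t)-\one|\,\leq\,\sqrt3\,\Big(\exp\int_t^\infty\|E\|\;-\;1\Big).
\end{equation}
It extends to a solution of \eqref{eq:system} on $\C$, again holomorphic in
$s$.

This solution does not depend on the half line. Indeed, two parallel half
lines are joined by segments of fixed length going to infinity. By (A), the
equation for $V$ on these segments converges to one that has the constant
solution $\one$.

Therefore \eqref{eq:volterra} applies at every point of $H_\varphi$, and it
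shows that $V\to\one$ whenever $\Re(e^{i\varphi}w_0)\to\infty$ in
$H_\varphi$. If also $|\Im s-\varphi'|<\pi/4$, then
$|\varphi-\varphi'|<\pi/2$, so this limit holds along the half lines used
for $\varphi'$. By uniqueness, the solutions constructed from $\varphi$ and
$\varphi'$ agree. They define the required entire map.
\end{proof}

For $0\leq j<n$ set
$$\Psi_j(s)\,:=\,\Psi(s+2\pi ij/3)\,\in\,S(e^s).$$
The pairs $(\omega^j\lambda,w_0)$ and $(\lambda,w_j)$ give the same vectors
$Y$ and $V$. Hence, if $\theta=\Im s$, the vector $V$ of $\Psi_j(s)$,
formed with $\lambda=e^s$ and $w=w_j$, tends to $\one$ along every
$\theta$-ray of class $j$.

\begin{lemma}\label{lem:edges}
For real $\theta$, the function $\Psi_j(i\theta)$ is the restriction to the
affine sphere of a nonzero complex multiple of the linear form defining the
$j$-th edge of $P_\theta$.
\end{lemma}

\begin{proof}
Every element of $S(e^{i\theta})$ is the restriction of a complex valued
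linear form on $\R^3$. The function $\Psi_j(i\theta)$ is not identically
zero, and it tends to zero along the $\theta$-rays of class $j$. The affine
sphere stays away from the origin, so the linear form vanishes at the
projective limits of these rays. Now apply (B).
\end{proof}

Thus the edges of $P_\theta$ continue analytically to all complex $\theta$.
Their behavior as $\Re s\to\infty$ is governed by the following equation.

\begin{lemma}\label{lem:model}
Let $k\geq1$, $m=k+3$ and $\nu=e^{2\pi i/m}$. On each of the $m$ half lines
$\nu^l\R_+$, the bounded solutions of
$$y'''(\xi)\,=\,-\xi^k\,y(\xi)$$
form a space of dimension one. Any three of these $m$ spaces are linearly
independent.
\end{lemma}

\begin{proof}
On $\R_+$ there is a basis of solutions asymptotic to
$\xi^{-k/3}\exp(-\frac3m\omega^h\xi^{m/3})$, $h=0,1,2$; see \cite{Wa}. Only
the multiples of the first one are bounded. The substitution
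$\xi\mapsto\nu\xi$ preserves the equation, so the first statement follows.

With $(y_0,y_1,y_2)=(-y',y'',y)$, the equation reads
\begin{equation}\label{eq:model}
y_0'=-y_1,\qquad y_1'=-\xi^ky_2,\qquad y_2'=-y_0.
\end{equation}
The solution equal to $\one$ at $\xi=L>0$ has positive decreasing
components on $[0,L]$. Rescale it to have norm one at $0$, and let
$L\to\infty$ along a subsequence. We obtain a nonzero solution whose
components are nonnegative and nonincreasing on $\R_+$. If one component
vanished at $0$, it would vanish identically, and by \eqref{eq:model} so
would the others. Hence the bounded solution $y$ on $\R_+$ satisfies
$y(0)y'(0)y''(0)\neq0$.

The bounded solution on $\nu^l\R_+$ is $y(\nu^{-l}\xi)$. The Wronskian at
$0$ of three of these functions is $y(0)y'(0)y''(0)$ times the Vandermonde
determinant of three distinct roots of unity.
\end{proof}

Suppose that no $\theta$-trajectory joins two zeros of $p$. Then all $k+3$
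trajectories leaving a zero $a$ of order $k$ are $\theta$-rays. If $\gamma$
is one of them and $j$ is its class, continue $w_j$ backwards along
$\gamma$ to $a$, and put
$$B(\gamma)\,:=\,w_j(a),\qquad
b(\gamma)\,:=\,\Re\big(e^{i\theta}B(\gamma)\big).$$

\begin{prop}\label{prop:growth}
Let $\theta$ be as above. Let $\gamma_1,\gamma_2,\gamma_3$ be distinct
$\theta$-rays leaving the same zero, of classes $j_1,j_2,j_3$. Then, with
$s=\log R+i\theta$,
$$\lim_{R\to\infty}\frac1R\log
\big|W\big(\Psi_{j_1}(s),\Psi_{j_2}(s),\Psi_{j_3}(s)\big)\big|
\,=\,-b(\gamma_1)-b(\gamma_2)-b(\gamma_3).$$
\end{prop}

\begin{proof}
Let $a$ be the zero, $k$ its order, and $m=k+3$. Choose a coordinate $x$
centered at $a$ in which the differential is $x^kdx^3$. Throughout,
$\lambda=Re^{i\theta}$ with $R\geq1$, and constants do not depend on $R$.

We first follow one solution from infinity to within distance $O(1/R)$ of
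$a$. Let $\gamma$ be a $\theta$-ray of class $j$ with $\gamma(0)=a$, and
consider \eqref{eq:ode} for $\Psi_j(s)$ along $\gamma$. Here $\mu=R$. Near
$a$ we have $t=\frac3m|x|^{m/3}$, and $U+\frac{2k}3\log|x|$ is a smooth
function of $x$. So, as $t\to0$,
$$U_w=O(t^{-1}),\qquad e^U=O(t^{-2k/m})=O(t^{-2}),\qquad e^{-2U}=O(1).$$
Together with (A), this gives a constant $C\geq1$ such that
\begin{equation}\label{eq:error}
\|E(t)\|\leq C/t\quad\text{for }t\geq1/R,\qquad
\int_1^\infty\|E\|\leq C.
\end{equation}
Put $T:=4C$, so that $\|E(t)\|\leq R/4$ for $t\geq T/R$.

Write $V=V_0+V_1$, with $V_0\in\C\one$ and $V_1\perp\one$. By
\eqref{eq:gap}, $\Re\langle NV_1,V_1\rangle\geq\frac32R|V_1|^2$. If
$|V_1|=|V_0|$ at some $t\geq T/R$, then at that time
$$\frac d{dt}\log\frac{|V_1|}{|V_0|}\,\geq\,
\frac32R-2\sqrt2\,\|E\|\,>\,0 .$$
This is impossible at the last such time, because $V\to\one$. Hence
$|V_1|<|V_0|$ on $[T/R,\infty)$, and there
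$\big|\frac d{dt}\log|V_0|\big|\leq2\|E\|$. Put $c_\gamma:=|V_0(T/R)|$.
From \eqref{eq:error} we obtain, as $R\to\infty$,
\begin{equation}\label{eq:power}
\log c_\gamma=O(\log R),\qquad
|V(\tau/R)|\leq\sqrt2\,c_\gamma\,(\tau/T)^{2C}\quad\text{for }\tau\geq T.
\end{equation}
Define the normalized solution
\begin{equation}\label{eq:normal}
f_\gamma\,:=\,c_\gamma^{-1}
\exp\big(\lambda B(\gamma)+\lambda^{-1}\overline{B(\gamma)}\,\big)\,
\Psi_j(s).
\end{equation}
Along $\gamma$, its vector $Y$ in the coordinate $w_j$ is
$c_\gamma^{-1}e^{-(R+1/R)t}V(t)$.

Next we rescale at $a$. Put $\varepsilon:=e^{-3s/m}$,
$\kappa:=\lambda\varepsilon$ and $x=\varepsilon\xi$. Then
$\varepsilon\to0$, $|\kappa|\geq1$ and $\kappa^3\varepsilon^k=1$. Form $Y$
in the coordinate $x$, and let
$\widehat Y:=\diag(1,\kappa,\kappa^{-1})Y$. This does not change
determinants. Writing $u$ for the conformal factor in the coordinate $x$,
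we find from \eqref{eq:first} that
\begin{align*}
\partial_\xi\widehat Y&=-(\hat y_1,\;\xi^k\hat y_2,\;\hat y_0)
+\varepsilon u_x\,(0,\;\hat y_1,\;-\hat y_2),\\
\partial_{\bar\xi}\widehat Y&=-|\varepsilon|^2\,
(e^u\hat y_2,\;e^u\hat y_0,\;
|\varepsilon|^{2k}\bar\xi^ke^{-2u}\hat y_1).
\end{align*}
As $R\to\infty$, this system converges to the holomorphic system
\eqref{eq:model}, uniformly on compact sets of the $\xi$-plane.

In that plane the $\theta$-rays leaving $a$ are the $m$ half lines
$\xi^m>0$, independently of $R$. On each of them
$\tau=Rt=\frac3m|\xi|^{m/3}$. Moreover, $\widehat Y$ is obtained from the
vector $Y$ in the coordinate $w_j$ by applying
$\diag(1,\sigma,\sigma^{-1})$, where $\sigma=\lambda\,dw_j/d\xi$ satisfies
$\sigma^3=\xi^k$. So, at the point $\tau=T$ of the half line of $\gamma$,
the vector $\widehat Y$ of $f_\gamma$ is bounded and bounded away from
zero. Every sequence $R\to\infty$ therefore has a subsequence along which
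this vector converges, locally uniformly, to a nonzero solution of
\eqref{eq:model}. By \eqref{eq:power}, on the half line of $\gamma$ the
limit is at most a constant times $e^{-\tau}$ times a power of $\tau$. In
particular it is bounded there.

Apply this to $\gamma_1,\gamma_2,\gamma_3$ at once. By
Lemma~\ref{lem:model}, the three limits are linearly independent. Hence
$W(f_{\gamma_1},f_{\gamma_2},f_{\gamma_3})$ is bounded and bounded away
from zero for large $R$. By \eqref{eq:power}, the scalar factor in
\eqref{eq:normal} has modulus $\exp(R\,b(\gamma)+O(\log R))$. The
proposition follows.
\end{proof}

\section{Zariski closures of circle orbits}

A convex $n$-gon with cyclically labelled edges determines $n$ lines, no
three of them concurrent. In this way the labelled polygons form an open
set in the real points of the variety of such $n$-tuples modulo
$\mathrm{PGL}_3$. This variety is irreducible, of dimension $2n-8=2d-2$.
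Vertices and edges are rational functions of each other, so using vertices
would give the same algebraic structure. The space $\mathcal{MP}_n$ is the
quotient by the finite group of relabellings. By the \emph{Zariski closure}
of an orbit we mean that of its preimage among labelled polygons, and we
denote its dimension by $\delta(p)$.

Recall the space $\Lambda(p)$ of the introduction. It is countable, so we
can fix $\theta$ such that
\begin{equation}\label{eq:generic}
e^{i\theta}Z\,\notin\,\R\cup i\R\qquad
\text{for all nonzero }Z\in\Lambda(p).
\end{equation}
Then no $\theta$-trajectory joins two zeros, and
Proposition~\ref{prop:growth} applies.

\begin{lemma}\label{lem:periods}
Every element of $\Lambda(p)$ is a rational linear combination of
differences $B(\gamma')-B(\gamma)$, where $\gamma$ and $\gamma'$ are
$\theta$-rays of the same class, each leaving a zero of $p$.
\end{lemma}

\begin{proof}
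Let $X$ be the normalization of the affine curve $v^3=p(z)$, and let
$\eta:=v\,dz$. The zeros of $\eta$ are exactly the points over the zeros of
$p$, and $\Lambda(p)$ is spanned by the integrals of $\eta$ over paths
joining them. On the compactification of $X$, the form $\eta$ has poles of
order at least two at the added points.

The curves on which $e^{i\theta}\eta=dt$ project to $\theta$-trajectories.
None of them joins two zeros. None is closed or recurrent, since their
projections minimize length. Cut $X$ along the finitely many that begin or
end at a zero. By the structure theory of trajectories (see \cite{St} or
\cite[Section 3]{BS}), the pieces are flat half planes and strips, with
exactly one zero on each boundary line. In each strip, join the two zeros
by a segment. Then $X$ deformation retracts onto the graph formed by the
zeros and these segments. So the integrals of $\eta$ over the segments span
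$\Lambda(p)$.

Consider one strip, with zeros $a$ and $a'$. The forward halves of its
boundary lines project to $\theta$-rays $\gamma$ and $\gamma'$. The far end
of the strip lifts into a single half plane $H_{\theta+2\pi j/3}$, so both
rays have class $j$. The function $w_j$ continues to a primitive of $\eta$
on the whole strip. Hence the integral of $\eta$ over the segment from $a$
to $a'$ is $B(\gamma')-B(\gamma)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be a polynomial of degree $d\geq2$.
\begin{enumerate}
\item We have $\delta(p)\geq\dim_\Q\Lambda(p)$. The same bound holds for
the Zariski closure of any arc of the orbit.
\item If $p$ has at least two distinct zeros, then no arc of its orbit lies
on a real algebraic curve.
\item Every nontrivial orbit in $\mathcal{MP}_5$ is Zariski dense. In
particular, the product of the corner invariants is constant on none of
them, and Conjecture 9.4 of \cite{DW} is false.
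\item For all monic $p$ of degree $d$ outside a meagre set of measure zero,
the orbit of $p$ is Zariski dense. In particular, no nonconstant rational
function on $\mathcal{MP}_{d+3}$ is invariant under the circle flow.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma=\gamma_1$ be a $\theta$-ray leaving a zero. At least four
$\theta$-rays leave that zero, so we can choose three others,
$\gamma_2,\gamma_3,\gamma_4$. Let $j_1,\dots,j_4$ be the classes. Write
$W_{123}$ for the entire function
$W(\Psi_{j_1}(s),\Psi_{j_2}(s),\Psi_{j_3}(s))$, and similarly for the other
triples. By Proposition~\ref{prop:growth} none of these functions vanishes
identically, so the four classes are distinct. Put
$$M_\gamma\,:=\,\frac{W_{123}\,W_{124}\,W_{134}}{W_{234}^{\,2}} .$$
This expression is homogeneous of degree three in $\Psi_{j_1}$, and of
degree zero in every other $\Psi_j$. A linear transformation of $S(e^s)$
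multiplies it by the determinant. Hence, if $\gamma'$ has the same class as
$\gamma$ and also leaves a zero, then $g:=M_\gamma/M_{\gamma'}$ is a
projective invariant of the $n$ points $[\Psi_j(s)]$.

The function $g$ is meromorphic in $s\in\C$. By Lemma~\ref{lem:edges},
there is a rational function $G$ on labelled polygons, with real
coefficients, such that $g(it)=G(P_t)$ for all real $t$. By
Proposition~\ref{prop:growth},
$$\lim_{R\to\infty}\frac1R\log|g(\log R+i\theta)|
\,=\,3\Re\Big(e^{i\theta}\big(B(\gamma')-B(\gamma)\big)\Big).$$
Call this number the \emph{rate} of $g$. By \eqref{eq:generic}, the map
$Z\mapsto\Re(e^{i\theta}Z)$ is injective on $\Lambda(p)$. So, with
$\ell:=\dim_\Q\Lambda(p)$, Lemma~\ref{lem:periods} provides functions
$g_1,\dots,g_\ell$ of this kind whose rates are linearly independent over
$\Q$. Let $G_1,\dots,G_\ell$ be the corresponding rational functions.

Suppose that $F(G_1,\dots,G_\ell)$ vanishes on an arc of the orbit, for
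some nonzero polynomial $F$. Then the meromorphic function
$F(g_1,\dots,g_\ell)$ vanishes on a segment of the imaginary axis, and
hence on all of $\C$. But distinct monomials in $g_1,\dots,g_\ell$ have
distinct rates. So one term of $F$ dominates all the others at
$s=\log R+i\theta$ for large $R$, a contradiction. Thus
$G_1,\dots,G_\ell$ are algebraically independent on the arc. This proves
(1).

If $p$ has two distinct zeros, the geodesic between them contains a
straight segment joining two zeros. The integral of $p^{1/3}dz$ over this
segment is not zero. Since $\Lambda(p)$ is a vector space over
$\Q(\omega)$, we get $\dim_\Q\Lambda(p)\geq2$. This proves (2). The space
of pentagons has dimension two, so (3) follows.

For (4), write $p=\prod_{h=1}^d(z-a_h)$. When the zeros are real and
$a_1<\dots<a_d$, put
$$I_h\,:=\,\int_{a_h}^{a_{h+1}}|p(x)|^{1/3}\,dx\,\in\,\Lambda(p),
\qquad 1\leq h\leq d-1 .$$
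These functions of $(a_1,\dots,a_d)$ are linearly independent over $\C$.
Indeed, let $a_1,\dots,a_h$ tend to $0$ and $a_{h+1},\dots,a_d$ tend to
$1$. Then $I_h$ has a positive limit, while all the other integrals tend to
zero.

Carrying the paths of integration along with the zeros, we continue the
$I_h$ to holomorphic functions on the universal cover of the space of $d$
distinct points of $\C$. Their values remain in $\Lambda(p)$. Each of the
countably many nontrivial linear relations over $\Q(\omega)$ among them
holds on a proper analytic subset of the cover. The images of these
subsets, together with the polynomials having a multiple zero, form a
meagre set of measure zero. For any other $p$ we have
$\dim_\Q\Lambda(p)\geq2d-2$, and the orbit is Zariski dense by (1). An
invariant rational function is constant on such an orbit, so it is
constant.
\end{proof}

\noindent{\bf Remark.}
One cannot replace almost every orbit by every nontrivial orbit in (4). Let
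$p$ be an odd polynomial of degree $d\geq3$. The map $z\mapsto-z$ preserves
$p\,dz^3$ and the Blaschke metric. It therefore induces a projective
involution of each $P_t$, which shifts the edges by $n/2$. Such a polygon
is determined by $n/2$ lines, modulo the four-dimensional centralizer of
the involution. Hence $\delta(p)\leq n-4=d-1$. For instance, the Zariski
closure of the orbit of $z^3-z$ has dimension exactly two, in the
four-dimensional space of hexagons.

\medskip

Finally we give explicit dense orbits. Since $\dim_\Q\Lambda(cp)$ does not
depend on $c\in\C^*$, they occur at every scale.

\begin{prop}\label{prop:explicit}
Let $d\geq5$ be prime to $3$, and let $p\in\Q[z]$ be irreducible of degree
$d$, with Galois group $S_d$ or $A_d$. Then the orbit of $cp$ is Zariski
dense for every $c\in\C^*$. This applies to $p=z^d-z-1$.
\end{prop}

\begin{proof}
The smooth projective model of $v^3=p(z)$ has genus $d-1$ and a single
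point at infinity. By a theorem of Zarhin \cite{Z}, the hypothesis on the
Galois group implies that the endomorphism ring of its Jacobian $J$ over
$\overline\Q$ is $\Z[\omega]$. In particular $J$ is simple.

The form $\eta=v\,dz$ has only one pole, and hence no residue. It defines a
class in $H^1_{\mathrm{dR}}(J/\overline\Q)$ whose periods lie in
$\Lambda(p)$. This class is not zero. Indeed, take a straight segment
joining two zeros, with integral $Z\neq0$. Two of its lifts form a cycle
with period $(1-\omega)Z$.

A standard application of W\"ustholz's analytic subgroup theorem \cite{Wu},
\cite{HW} now shows that $\eta$ has nonzero period on every nonzero
$\beta\in H_1(J,\Z)$. The theorem says the following. Let $\mathcal G$ be a
connected commutative algebraic group over $\overline\Q$, and let
$\mathfrak b$ be a $\overline\Q$-subspace of its Lie algebra. If
$\beta\in\mathfrak b_\C$ and $\exp\beta$ is an algebraic point, then there
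is a connected algebraic subgroup $\mathcal H$ with
$\operatorname{Lie}\mathcal H\subset\mathfrak b$ and
$\beta\in(\operatorname{Lie}\mathcal H)_\C$.

Take for $\mathcal G$ the universal vector extension of $J$. Its Lie
algebra is dual to $H^1_{\mathrm{dR}}(J/\overline\Q)$, and the kernel of
its exponential is $H_1(J,\Z)$. Let $\mathfrak b$ be the annihilator of
$\eta$. If $\int_\beta\eta=0$, we obtain a proper subgroup $\mathcal H$
with the nonzero period $\beta$. It cannot lie in the vector part of
$\mathcal G$, so it maps onto the simple abelian variety $J$. Then
$\mathcal G/\mathcal H$ is a nonzero vector group. But the universal
extension has no such quotient.

Hence $H_1(J,\Q)$ injects into $\Lambda(p)$, and
$\dim_\Q\Lambda(p)\geq2d-2$. Theorem~\ref{thm:main} gives the density. The
polynomial $z^d-z-1$ is irreducible with Galois group $S_d$ by \cite{O}.
\end{proof}

\end{document}
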